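\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title[Two and a half dimensional Hall-magnetohydrodynamics system]{Continuity of one magnetic component prevents blow-up in the two and a half dimensional Hall-magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35Q35; 76W05}
\keywords{Hall-magnetohydrodynamics system; Regularity criteria; Component reduction; Critical spaces.}

\begin{abstract}
It is not known whether smooth solutions of the $2\frac12$-dimensional Hall-magnetohydrodynamics system can blow up. Rahman and Yamazaki excluded blow-up under a Prodi-Serrin condition on the gradient of the third magnetic component $b_3$. We remove the derivative: a solution stays smooth as long as $b_3$ is uniformly continuous in space, with an arbitrary modulus. More generally, $b_3$ may be the sum of a function that is small in the endpoint critical space $L^\infty_tB^0_{\infty,\infty}$ and an arbitrary function in $L^r_tB^{2/r}_{\infty,\infty}$, $2<r<\infty$. The proof rests on an equipartition estimate along magnetic field lines, by which $b_3$ controls the other two components with a constant independent of the field strength. We also obtain criteria in terms of any single Cartesian component of the magnetic field or of the vorticity, for all positive viscosities and magnetic diffusivities.
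\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
At small scales in a plasma, the magnetic field is carried by the electrons rather than by the bulk fluid. The Hall-magnetohydrodynamics (Hall-MHD) system, which goes back to Lighthill \cite{L60}, accounts for this through one additional term in the induction equation. It is a standard model of magnetic reconnection, where it is often studied for three-component fields that depend on two space variables. This is the two and a half dimensional ($2\frac12$-D) system. Without the Hall term it is globally well-posed. With the Hall term it is quasilinear and supercritical for the energy, and its global regularity is open. In this paper we show that a singularity, if there is one, must destroy the continuity of the out-of-plane magnetic component.

\subsection{Previous works}
Let $u,b:[0,T)\times\R^2\to\R^3$ be the velocity and magnetic fields and $\pi$ the pressure. With $\partial_3=0$, we write $j\triangleq\nabla\times b$, $\omega\triangleq\nabla\times u$ and $b_h\triangleq(b_1,b_2)$. For viscosity $\nu>0$, magnetic diffusivity $\eta>0$ and Hall parameter $\epsilon>0$, the system is
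\begin{subequations}\label{HMHD}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b=\eta\Delta b+(b\cdot\nabla)u-\epsilon\nabla\times(j\times b),\\
&\nabla\cdot u=\nabla\cdot b=0.
\end{align}
\end{subequations}
Weak solutions and local smooth solutions were constructed in \cite{ADFL11,CDL14}. Chae and Lee \cite{CL14} proved that a solution in $C([0,T);H^m)$, with $m>2$ an integer, extends beyond $T$ if
\begin{equation}\label{CL}
\int_0^T\nm{j}_{BMO}^2\,dt<\infty.
\end{equation}
For weak solutions, see \cite{CW16} on partial regularity and \cite{JS26} on eventual regularity.

Rahman and Yamazaki \cite[Theorems 2.1-2.2]{RY22} found cancellations in the Hall term and reduced the number of components in the criterion. They showed that it suffices to have
\begin{equation}\label{Serrin}
\nabla f\in L^r(0,T;L^p(\R^2)),\qquad \frac2p+\frac2r\le1,\quad p\in(2,\infty],
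\end{equation}
for $f=b_3$, or the same condition on $j_3$, which for $p<\infty$ amounts to $f=b_h$; see also Bae and Kang \cite{BK21}. For $\nu=\eta=\epsilon=1$ they also gave criteria on fourth derivatives of $u_3$ or of $(u_1,u_2)$ \cite[Theorem 2.3]{RY22}. Bae, Kang and Shin \cite[Corollary 1.2]{BKS24} lowered these by two derivatives, to \eqref{Serrin} with $p<\infty$ and $f=\omega_3$ or $f=(\omega_1,\omega_2)$, again for $\nu=\eta$. To our knowledge these are the best component criteria for \eqref{HMHD}.

For the 3-D system we refer to \cite{RY23,DO24} and to Dai \cite{D16}, who used wavenumber splitting. Dai's criterion involves all components of $b$ and requires power decay of their Littlewood-Paley blocks above a dissipation wavenumber.

\begin{remark}
The magnetic equation with $u=0$ is invariant under $b(t,x)\mapsto b(\lambda^2t,\lambda x)$. Its natural critical norms are therefore $L^\infty$, $BMO$ and $B^0_{\infty,\infty}$ norms of $b$ itself, taken uniformly in time. Condition \eqref{Serrin} does not reach them. The obstacle is that the coefficient of the second order part of the Hall term is $b_h$, about which a hypothesis on $b_3$ says nothing directly.
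\end{remark}

\section{Statement of main results}
Fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. For $k\in\Z$, let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$, and let $\Delta_k\triangleq S_k-S_{k-1}$. For $p\in[2,\infty]$, $r\in(2,\infty)$ and $\delta\geq0$, we write $f\in\cC(p,r,\delta)$ if there is a nonnegative $h\in L^r(0,T)$ such that
\begin{equation}\label{class}
2^{\frac{2k}p}\nm{\Delta_kf(t)}_{L^p}\le\delta+2^{-\frac{2k}r}h(t)\qquad\text{for all }k\ge0\text{ and a.e. }t\in(0,T).
\end{equation}
This holds if $f$ is the sum of a function of size $\delta$ in $L^\infty_TB^{2/p}_{p,\infty}$ and any function in $L^r_TB^{2/p+2/r}_{p,\infty}$. By Bernstein's inequality, the case $p=\infty$ is the weakest.

Throughout, $T<\infty$, $m>2$ is an integer, and $(u,b)\in C([0,T);H^m(\R^2))$ is the local smooth solution of \eqref{HMHD} with divergence-free initial data. We call $T$ \emph{regular} if the solution extends in $H^m$ beyond $T$.

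\begin{theorem}\label{T1}
For each $r\in(2,\infty)$ there is $c_r>0$, depending only on $r$, with the following property. If $b_3$ belongs to $\cC(\infty,r,c_r\eta/\epsilon)$, then $T$ is regular. The same holds with $b_h$ in place of $b_3$.
\end{theorem}

If $r>2$, then \eqref{Serrin} implies \eqref{class} with $\delta=0$. So Theorem \ref{T1} contains \cite[Theorems 2.1-2.2]{RY22}, apart from the single pair $(p,r)=(\infty,2)$. The main gain is the term $\delta$, which asks for no decay at all in $k$.

The difficult case is that of $b_3$, and the following heuristic explains it. Near a constant field $(B,0,0)$, with $u=0$ and $\eta=\epsilon=1$, the linearized equations are
\[
(\partial_t-\Delta)j_3=B\partial_1\Delta b_3,\qquad B\partial_1j_3=-(\partial_t-\Delta)b_3 .
\]
The first equation bounds $j_3$ by $b_3$, but with a factor $B$ that we cannot control. The second bounds it with a factor $B^{-1}$. Together they form an elliptic system in the variables $(t,x_1/B)$, whose estimates do not depend on $B$. This reflects the equipartition of energy in whistler waves. Proposition \ref{Pkey} is a nonlinear version of this observation, in which $x_1/B$ is replaced by the flow parameter along field lines.

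Next, the pair $b_h$ can be reduced to one of its components, at the price of a finite $p$.

\begin{theorem}\label{T2}
For $p\in[2,\infty)$ and $r\in(2,\infty)$ there is $c_{p,r}>0$ such that $T$ is regular if any one of $b_1,b_2,b_3$ belongs to $\cC(p,r,c_{p,r}\eta/\epsilon)$.
\end{theorem}

Both theorems have counterparts for the velocity, with no relation between $\nu$ and $\eta$. They improve \cite[Theorem 2.3]{RY22} and the vorticity criteria of \cite{BKS24}. Note that $(\omega_1,\omega_2)=(\partial_2u_3,-\partial_1u_3)$.

\begin{theorem}\label{T3}
Let $p\in[2,\infty]$ and $r\in(2,\infty)$. There is $c'_{p,r}>0$ such that, with $\delta\triangleq c'_{p,r}\,\eta^2\epsilon^{-2}(\nu+\eta)^{-1}$, the time $T$ is regular in each of the following cases:
\begin{enumerate}
\item $p=\infty$, and $\omega_3$ or $(\omega_1,\omega_2)$ belongs to $\cC(\infty,r,\delta)$;
\item $p<\infty$, and any one of $\omega_1,\omega_2,\omega_3$ belongs to $\cC(p,r,\delta)$.
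\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
There is an absolute constant $c>0$ such that, if $T$ is not regular, then
\begin{equation}\label{jump}
\sup_{t<T}\ \sup_{|x-y|\le\rho}|b_3(t,x)-b_3(t,y)|\ge\frac{c\eta}\epsilon\qquad\text{for every }\rho>0,
\end{equation}
and, for every $\psi\in H^1(\R^2)$ and $i\in\{1,2,3\}$,
\[
\limsup_{t\nearrow T}\nm{b_3(t)-\psi}_{BMO}\ge\frac{c\eta}\epsilon,\qquad
\limsup_{t\nearrow T}\nm{\nabla b_i(t)-\nabla\psi}_{L^2}\ge\frac{c\eta}\epsilon .
\]
\end{corollary}

\begin{remark}
We do not settle global regularity. The following narrower questions also remain open.
\begin{enumerate}
\item Does a bound of arbitrary size on $\nm{b_3}_{L^\infty_TL^\infty_x}$ suffice? Theorem \ref{T1} reaches the largest critical space, but it needs the smallness of $c_r$.
\item Does Theorem \ref{T2} hold with $p=\infty$ for $b_1$ alone?
\end{enumerate}
\end{remark}

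\section{Proofs of Theorems \ref{T1}-\ref{T3}}

\subsection{Preliminaries}
We write $\nm{\cdot}_p$ for the norm of $L^p(\R^2)$. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $p$ and $r$. The constant $K$ may also depend on the solution, $T$, $\nu$ and $\delta$, but never on the auxiliary time $T'<T$ used below. We use the standard Littlewood-Paley facts in \cite[Chapter 2]{BCD11}.

The substitution $(u,b)(t,x)=\frac\eta\epsilon(\tilde u,\tilde b)(\frac{\eta t}{\epsilon^2},\frac x\epsilon)$ reduces \eqref{HMHD} to $\eta=\epsilon=1$, with viscosity $\nu/\eta$. A dilated block $\Delta_k$ overlaps a bounded number of the original blocks, so \eqref{class} is preserved up to the scaling factor and an absolute constant. Hence we assume $\eta=\epsilon=1$.

Let $\nabla^\perp\triangleq(-\partial_2,\partial_1)$, so that $j_3=\nabla^\perp\cdot b_h$. For planar divergence-free fields,
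\begin{equation}\label{vec}
A\cdot\nabla\nabla^\perp f-\nabla^\perp f\cdot\nabla A=\nabla^\perp(A\cdot\nabla f).
\end{equation}
Since $\nabla\times(j\times b)=b\cdot\nabla j-j\cdot\nabla b$ and $(j_1,j_2)=-\nabla^\perp b_3$, the magnetic equation becomes
\begin{equation}\label{red}
\partial_tb_h-\Delta b_h=\nabla^\perp(b_h\cdot\nabla b_3)+F_h,\qquad
\partial_tb_3-\Delta b_3=-b_h\cdot\nabla j_3+F_3,
\end{equation}
where $F\triangleq\nabla\times\Phi$ and $\Phi\triangleq u\times b$.

The energy identity gives $u,b\in L^\infty_TL^2\cap L^2_TH^1$. Following \cite{CW16,RY22,BKS24}, set $z\triangleq b+\omega$. The Hall term cancels from its equation:
\begin{equation}\label{z}
\partial_tz+u\cdot\nabla z-z\cdot\nabla u=\nu\Delta z+(1-\nu)\Delta b=\Delta z+(\nu-1)\Delta\omega.
\end{equation}
Testing with $z$ and using $\nm z_4^2\lesssim\nm z_2\nm{\nabla z}_2$ gives
\[
\frac d{dt}\nm z_2^2+\nu\nm{\nabla z}_2^2\le K\nm{\nabla u}_2^2\nm z_2^2+K\nm{\nabla b}_2^2.
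\]
By Gronwall's inequality we recover the following bound from \cite[Theorem 1.2]{BKS24}:
\begin{equation}\label{apriori}
u,\ \nabla u,\ b,\ z\in L^\infty_TL^2\cap L^2_TH^1\subset L^4((0,T)\times\R^2).
\end{equation}

Finally, we simplify the hypothesis. If $2<r'<r$ and $\delta>0$, then $x\le\delta+\delta^{1-r/r'}x^{r/r'}$ for $x\geq0$, so $\cC(p,r,\delta)\subset\cC(p,r',2\delta)$. Thus we may assume $r<3$. For $f\in L^\infty_TL^2$, Bernstein's inequality shows that adding a constant to $h$ makes \eqref{class} true for all $k$ below any fixed level. We then move the initial time close to $T$. This makes $\nm h_{L^r}$ small, and by parabolic smoothing $(u,b)\in C([0,T);H^n)$ for every $n$. So we may assume that the function $f$ in question satisfies
\begin{equation}\label{H}
2^{\frac{2k}p}\nm{\Delta_kf(t)}_p\le\delta+2^{-\frac{2k}r}h(t)\quad(k\in\Z),\qquad\nm h_{L^r}\le\delta\le1,\qquad2<r<3.
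\end{equation}
For $\lambda=2^k$, both \eqref{red} and \eqref{H} are invariant under
\begin{equation}\label{scale}
(b,\Phi,h)\mapsto\Big(b,\ \lambda^{-1}\Phi,\ \lambda^{-\frac2r}h\Big)\Big(\frac t{\lambda^2},\frac x\lambda\Big).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Set $q\triangleq r+2\in(4,5)$. The proof uses two propositions. The first is an inequality in two variables, proved in the Appendix.

\begin{proposition}\label{Pplane}
Let $\theta,w,e,\gamma,f_1,f_2$ be smooth functions of $(t,s)\in U\triangleq[0,1]^2$, with $|\theta|\le\sigma$ for some $\sigma>0$. Suppose that
\[
w=\partial_s\theta+e,\qquad\partial_sw=-\partial_t\gamma+f_1+f_2 .
\]
Then
\[
\int_U|w|^q\lesssim\int_U\big(|\theta|+|\partial_t\theta|+|e|+|\gamma|+|f_1|\big)^q+\sigma^{\frac q2}\int_U|f_2|^{\frac q2}.
\]
\end{proposition}

The second is the equipartition estimate at frequency one. No norm of the mean magnetic field appears in it.

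\begin{proposition}\label{Pkey}
Let $\tau\ge1$. Let $b,\Phi\in C^\infty([0,\tau];H^n)$ for every $n$, with $\nabla\cdot b_h=0$, satisfy \eqref{red} with $F=\nabla\times\Phi$. Suppose that $b_3$ satisfies \eqref{H} on $(0,\tau)$ with $p=\infty$, and that $\delta$ is sufficiently small depending only on $r$. Then, with $L^q_{t,x}\triangleq L^q((0,\tau)\times\R^2)$,
\begin{equation}\label{key}
\nm{\Delta_0b_h}_{L^q_{t,x}}\lesssim\nm{\Delta_0b_3}_{L^q_{t,x}}+\delta^{\frac12}\sum_{l\in\Z}\min\{2^l,1\}\nm{\Delta_lb}_{L^q_{t,x}}+\nm\Phi_{L^q_{t,x}}+\nm{\Delta_0b(0)}_q.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Write $P\triangleq\Delta_0$ and $S\triangleq S_{-2}$, so that $SP=0$. Define
\begin{gather*}
A\triangleq Sb_h,\quad V\triangleq\nabla^\perp Sb_3,\quad X\triangleq A\cdot\nabla,\quad D\triangleq\partial_t+V\cdot\nabla,\quad L\triangleq D-\Delta+S,\quad w\triangleq Pj_3,\\
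\mu(t)\triangleq\delta+h(t),\qquad g(t)\triangleq\sum_{l\in\Z}\min\{2^l,1\}\nm{\Delta_lb(t)}_q,\qquad\varphi(t)\triangleq\nm{\Phi(t)}_q.
\end{gather*}
Since $2/r<1$, summing over blocks gives, for each fixed $l\in\Z$ and $n\ge1$,
\begin{equation}\label{low}
\nm{\nabla^nS_lb_3}_\infty\lesssim\mu,\qquad\nm{\nabla^nS_lb}_q+\nm{b-Sb}_q\lesssim g.
\end{equation}
Only derivatives of $A$, and never $A$ itself, will be estimated.

\emph{Step 1: commutators.} Let $Q$ be a Fourier multiplier with smooth symbol supported in $\{|\xi|\le2\}$ and kernel $G$. As $\hat A$ is supported in $\{|\xi|\le\frac12\}$,
\[
[Q,X]f(x)=[Q,X]S_2f(x)=\int G(y)\big(A(x-y)-A(x)\big)\cdot\nabla S_2f(x-y)\,dy.
\]
Since $\nm{A(\cdot-y)-A}_q\lesssim|y|g$, we obtain
\begin{equation}\label{comm}
\nm{[Q,X]f}_q\lesssim g\nm{\nabla S_2f}_\infty,\qquad\nm{[Q,X]f}_{q/2}\lesssim g\nm{\nabla S_2f}_q.
\end{equation}
We claim that
\begin{equation}\label{comm2}
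\nm{Q(b_h\cdot\nabla b_3)-XQb_3}_q\lesssim\mu g,\qquad\nm{Q(b_h\cdot\nabla j_3)-XQj_3}_{q/2}\lesssim g^2.
\end{equation}
By \eqref{low} and \eqref{comm}, it suffices to estimate $Q(A'\cdot\nabla b_3)$ and $Q(A'\cdot\nabla j_3)$, where $A'\triangleq b_h-A=\sum_{l\ge-1}\Delta_lb_h$. Considering Fourier supports, we have
\[
Q(A'\cdot\nabla b_3)=\sum_{l=-1}^3Q(\Delta_lb_h\cdot\nabla S_5b_3)+\sum_{l\ge4}\ \sum_{|l'-l|\le2}Q\nabla\cdot(\Delta_lb_h\,\Delta_{l'}b_3),
\]
which is $\lesssim\mu g$ in $L^q$. Moreover,
\[
A'\cdot\nabla j_3=A'\cdot\nabla Sj_3+\nabla^\perp\cdot\nabla\cdot(A'\otimes A'),
\]
and $Q$ applied to either term is $\lesssim g^2$ in $L^{q/2}$. This proves \eqref{comm2}.

Next, $[D,X]=Y\cdot\nabla$ with $Y\triangleq DA-A\cdot\nabla V$. By \eqref{red} and \eqref{vec},
\[
Y=\Delta A+\nabla^\perp\big(S(b_h\cdot\nabla b_3)-XSb_3\big)+SF_h.
\]
The bracket has spectrum in $\{|\xi|\le1\}$, so \eqref{comm2} gives
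\begin{equation}\label{Y}
\nm Y_q\lesssim(1+\mu)g+\varphi.
\end{equation}

\emph{Step 2: an estimate for $L$.} Let $n\in\{0,2\}$ and $a\in\{q,\infty\}$, and let $y$ be smooth with $\nm{Ly(t)}_{W^{n,a}}\le\psi_1(t)+\mu(t)\psi_2(t)$. We claim that
\begin{equation}\label{Lest}
\nm y_{L^a_tW^{n,a}}\lesssim\nm{y(0)}_{W^{n,a}}+\nm{\psi_1}_{L^a}+\delta\nm{\psi_2}_{L^a}.
\end{equation}
The kernel of $e^{t(\Delta-S)}$ has $L^1$ norm $\lesssim e^{-ct}$, and its gradient has $L^1$ norm $\lesssim\kappa(t)\triangleq t^{-1/2}e^{-ct}$. For $t\le1$ this follows by writing the operator as $e^{t\Delta}e^{-tS}$. For $t\ge1$ it follows by estimating the symbol in $H^2$, using $|\xi|^2+\chi(4\xi)\ge\frac1{16}$.

Because $r>2$, we have $\kappa\in L^1\cap L^{r/(r-1)}$. Young's and H\"older's inequalities then give $\nm{\kappa*(\mu\psi)}_{L^a}\lesssim\delta\nm\psi_{L^a}$. Now apply Duhamel's formula to
\[
(\partial_t-\Delta+S)y=Ly-\nabla\cdot(Vy).
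\]
Since $\nm{Vy}_{W^{n,a}}\lesssim\mu\nm y_{W^{n,a}}$, the last term contributes at most $C\delta\nm y_{L^a_tW^{n,a}}$, which is absorbed. This proves \eqref{Lest}.

\emph{Step 3: $w$ is nearly a derivative along field lines.} Let $\theta$ solve the linear problem
\[
L\theta=\Delta Pb_3,\qquad\theta(0)=0.
\]
Using \eqref{Lest} with $n=2$ and both values of $a$, and the identity $D\theta=\Delta\theta-S\theta+\Delta Pb_3$, we find
\begin{equation}\label{theta}
\nm\theta_{L^\infty_tW^{2,\infty}}\lesssim\delta,\qquad\nm\theta_{L^q_{t,x}}+\nm{D\theta}_{L^q_{t,x}}\lesssim\nm{Pb_3}_{L^q_{t,x}}.
\end{equation}
Define $e$ by
\begin{equation}\label{first}
w=X\theta+e.
\end{equation}
Applying $P\nabla^\perp\cdot$ to the first equation of \eqref{red} and using $Sw=0$, we get
\begin{align*}
Le&=\big(\Delta P(b_h\cdot\nabla b_3)-X\Delta Pb_3\big)+V\cdot\nabla w+P\nabla^\perp\cdot F_h-[L,X]\theta,\\
[L,X]\theta&=(Y-\Delta A)\cdot\nabla\theta-2\sum_{i=1}^2\partial_iA\cdot\nabla\partial_i\theta+[S,X]\theta.
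\end{align*}
By \eqref{low}-\eqref{Y} and \eqref{theta}, $\nm{Le}_q\lesssim\mu g+\varphi$. Hence \eqref{Lest} yields
\begin{equation}\label{e}
\nm e_{L^q_{t,x}}\lesssim\nm{Pb(0)}_q+\delta\nm g_{L^q}+\nm\varphi_{L^q}.
\end{equation}

\emph{Step 4: the derivative of $w$ along field lines.} Applying $P$ to the second equation of \eqref{red} gives
\begin{equation}\label{second}
Xw=-DPb_3+f_1+f_2,
\end{equation}
where $f_1\triangleq\Delta Pb_3+PF_3$ and $f_2\triangleq V\cdot\nabla Pb_3+Xw-P(b_h\cdot\nabla j_3)$. By \eqref{low} and \eqref{comm2},
\begin{equation}\label{f12}
\nm{f_1}_q\lesssim\nm{Pb_3}_q+\varphi,\qquad\nm{f_2}_{q/2}\lesssim g^2.
\end{equation}

\emph{Step 5: straightening the field lines.} We transfer Proposition \ref{Pplane} along measure-preserving flows, in the spirit of Calder\'on \cite{C68}. Fix $I=[t_0,t_0+1]\subset[0,\tau]$. Let $\Theta_s$ be the flow of the autonomous field $A(t_0)$, and let $\Psi_t$ be the flow of $V$ starting at time $t_0$. Put
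\[
\Gamma(t,s,x)\triangleq\Psi_t(\Theta_s(x)),\qquad y^\sharp(t,s,x)\triangleq y(t,\Gamma(t,s,x)),\qquad(t,s)\in I\times[0,1].
\]
Both fields are divergence-free, so $x\mapsto\Gamma(t,s,x)$ preserves measure. Thus $y\mapsto y^\sharp$ is an isometry from $L^a(I\times\R^2)$ into $L^a(I\times[0,1]\times\R^2)$ for every $a$.

Let $W\triangleq A^\sharp-\partial_s\Gamma$. The chain rule gives
\[
\partial_ty^\sharp=(Dy)^\sharp,\qquad\partial_sy^\sharp=(Xy)^\sharp-W\cdot(\nabla y)^\sharp,
\]
and
\[
\partial_tW=W\cdot(\nabla V)^\sharp+Y^\sharp,\qquad W|_{t=t_0}=0.
\]
Since $\int_I\nm{\nabla V}_\infty dt\lesssim1$, Gronwall's inequality gives $|W|\lesssim\int_I|Y^\sharp|\,dt$. By Minkowski's inequality, \eqref{Y} and H\"older's inequality in time,
\begin{equation}\label{W}
\sup_{t,s}\nm{W(t,s,\cdot)}_q\lesssim\int_I\nm Y_q\,dt\lesssim\nm{g+\varphi}_{L^q(I)}.
\end{equation}
In the new variables, \eqref{first} and \eqref{second} read
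\[
w^\sharp=\partial_s\theta^\sharp+\big(e^\sharp+W\cdot(\nabla\theta)^\sharp\big),\qquad
\partial_sw^\sharp=-\partial_t(Pb_3)^\sharp+f_1^\sharp+\big(f_2^\sharp-W\cdot(\nabla w)^\sharp\big).
\]
By \eqref{theta} and \eqref{W}, the $L^q$ norm of $W\cdot(\nabla\theta)^\sharp$ is $\lesssim\delta\nm{g+\varphi}_{L^q(I)}$. By \eqref{f12}, \eqref{W} and $\nm{\nabla w}_q\lesssim g$, the $L^{q/2}$ norm of the last bracket is $\lesssim\nm{g+\varphi}_{L^q(I)}^2$.

For each $x$, apply Proposition \ref{Pplane} on $I\times[0,1]$ with $\sigma=C\delta$, and then integrate in $x$. This gives
\[
\int_I\nm w_q^q\,dt\lesssim\int_I\Big(\nm\theta_q^q+\nm{D\theta}_q^q+\nm e_q^q+\nm{Pb_3}_q^q+\varphi^q+\delta^{\frac q2}g^q\Big)dt.
\]
We can cover $[0,\tau]$ by such intervals with overlap at most two. Summing, and using \eqref{theta}, \eqref{e} and $\nm{Pb_h}_q\lesssim\nm w_q$, we obtain \eqref{key}.
\end{proof}

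We now prove Theorem \ref{T1}. For $T'\in[T/2,T)$, define the finite quantities
\[
N\triangleq\sup_{t\le T'}\nm{\nabla b}_2^2+\int_0^{T'}\nm{\Delta b}_2^2\,dt,\qquad
Z(f)\triangleq\sum_{k\in\Z}2^{4k}\int_0^{T'}\nm{\Delta_kf}_q^q\,dt,
\]
where $f$ is $b$, $b_h$ or $b_3$. Since $\dot H^1\subset BMO$, by \eqref{CL} it suffices to show $N\le K$.

If $f$ satisfies \eqref{H} with $p=\infty$, then the choice $q=r+2$ gives
\begin{equation}\label{Zsmall}
Z(f)\lesssim\int_0^{T'}\sum_k2^{4k}\big(\delta^r+2^{-2k}h^r\big)\nm{\Delta_kf}_2^2\,dt\lesssim\delta^rN.
\end{equation}

Next we show that $Z(b_h)$ controls $N$. Note that $\nm{\nabla b}_2^2=\nm{j_3}_2^2+\nm{\nabla b_3}_2^2$ and $\Delta b_h=\nabla^\perp j_3$. By \eqref{red}, the Hall contribution to $\frac12\frac d{dt}\nm{\nabla b}_2^2$ is
\[
\int j_3\,\Delta(b_h\cdot\nabla b_3)+\Delta b_3\,(b_h\cdot\nabla j_3)\,dx=2\sum_{i=1}^2\int j_3\,\partial_ib_h\cdot\nabla\partial_ib_3\,dx.
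\]
This is the cancellation of \cite{RY22,BK21}. Also,
\[
\nm F_2^2\lesssim\nm u_4^2\nm{\nabla b}_2\nm{\Delta b}_2+\nm b_4^2\nm{\nabla u}_4^2.
\]
Young's inequality now gives
\[
\frac d{dt}\nm{\nabla b}_2^2+\nm{\Delta b}_2^2\lesssim\nm{\nabla b_h}_4^4+\nm u_4^4\nm{\nabla b}_2^2+\nm b_4^4+\nm{\nabla u}_4^4.
\]
The last three terms are integrable on $(0,T)$ by \eqref{apriori}.

For the first term we use Hedberg's pointwise interpolation argument \cite{H72}. Let
\[
M_1\triangleq\sup_k2^k|\nabla\Delta_kb_h|,\qquad M_2\triangleq\sup_k2^{-(1-\frac4q)k}|\nabla\Delta_kb_h|.
\]
Then $\int_0^{T'}\nm{M_1}_2^2\,dt\lesssim N$ and $\int_0^{T'}\nm{M_2}_q^q\,dt\lesssim Z(b_h)$. Moreover,
\[
|\nabla b_h|^4\le\Big(\sum_k\min\big\{2^{-k}M_1,\,2^{(1-\frac4q)k}M_2\big\}\Big)^4\lesssim(M_1^2)^{\frac{q-4}{q-2}}(M_2^q)^{\frac2{q-2}}.
\]
The two exponents add up to one, so H\"older's and Young's inequalities yield
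\begin{equation}\label{NZ}
N\le K+CZ(b_h).
\end{equation}
If $b_h$ satisfies \eqref{H}, then \eqref{Zsmall} and \eqref{NZ} give $N\le K$ for small $\delta$.

Suppose instead that $b_3$ satisfies \eqref{H}. From here on $L^q_{t,x}=L^q((0,T')\times\R^2)$. Set $a_k\triangleq2^{4k/q}\nm{\Delta_kb}_{L^q_{t,x}}$, and fix $k_0$ with $4^{k_0}T\ge2$. For $k\ge k_0$, rescale by \eqref{scale} and apply Proposition \ref{Pkey} with $\tau=4^kT'$. We obtain
\begin{align*}
a_k\lesssim{}&2^{\frac{4k}q}\nm{\Delta_kb_3}_{L^q_{t,x}}+\delta^{\frac12}\sum_{l\in\Z}\min\{2^l,1\}2^{-\frac{4l}q}a_{k+l}\\
&+2^{-(1-\frac4q)k}\nm\Phi_{L^q_{t,x}}+2^k\nm{\Delta_kb(0)}_2.
\end{align*}
For $k<k_0$, the energy bound gives $a_k\le K2^k$. Since $q>4$, the coefficients in the sum over $l$ are summable. Taking $\ell^q$ norms and absorbing that sum for small $\delta$, we find
\begin{equation}\label{ZZ}
Z(b)\le CZ(b_3)+K\big(1+\nm\Phi_{L^q_{t,x}}^q\big).
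\end{equation}
By \eqref{apriori} and the Gagliardo-Nirenberg inequality,
\[
\nm\Phi_{L^q_{t,x}}^q\le\int_0^{T'}\nm u_{2q}^q\nm b_{2q}^q\,dt\le K\int_0^{T'}\nm{\nabla b}_2^{q-1}dt\le KN^{\frac{q-3}2}.
\]
Combining this with \eqref{Zsmall}, \eqref{NZ} and \eqref{ZZ} gives
\[
N\le K+C\delta^rN+KN^{\frac{q-3}2}.
\]
As $q<5$, it follows that $N\le K$ when $\delta$ is small depending only on $r$. This proves Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}
By Bernstein's inequality we may assume $5\le p<\infty$. Let $f\in\{b_1,b_2,b_3\}$ satisfy \eqref{H}. We use frequency-localized energy estimates, as in \cite{CS10,D16}. Since $\nabla j_3=(\Delta b_2,-\Delta b_1)$, \eqref{red} gives
\begin{equation}\label{enk}
\frac12\frac d{dt}\nm{\Delta_kb}_2^2+\nm{\nabla\Delta_kb}_2^2=\Pi_k(b_1,b_2,b_3)+\int\Delta_kF\cdot\Delta_kb\,dx,
\end{equation}
where, with $P_k\triangleq\Delta_k\Delta_k$,
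\[
\Pi_k(f_1,f_2,f_3)\triangleq\int f_3\,(f_1\Delta P_kf_2-f_2\Delta P_kf_1)-(P_kf_3)(f_1\Delta f_2-f_2\Delta f_1)\,dx.
\]
Each of the three components occurs exactly once in this form.

\begin{proposition}\label{Pflux}
Let $\alpha_l\triangleq2^l\nm{\Delta_lb}_2$. Then
\[
|\Pi_k(b_1,b_2,b_3)|\lesssim\big(\delta+2^{-\frac{2k}r}h\big)\Big(\sum_{l\in\Z}2^{-\frac{2|l-k|}p}\alpha_l\Big)^2.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pflux}]
By \eqref{scale} we may take $k=0$. Let $f_i\triangleq\Delta_{l_i}b_i$, and let $l_-\le l_*\le l_+$ be $l_1,l_2,l_3$ in increasing order. Then $\Pi_0(f_1,f_2,f_3)$ vanishes unless $l_+-l_*\le3$ and some $l_i$ lies in $\{-1,0,1\}$. In particular we may assume $l_-\le1$ and $l_*\ge-4$. We claim that
\begin{equation}\label{tri}
|\Pi_0(f_1,f_2,f_3)|\lesssim2^{l_-+l_+}\prod_{i=1}^3\nm{f_i}_{p_i}\qquad\text{whenever }\sum_{i=1}^3\frac1{p_i}=1.
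\end{equation}

Suppose first that $l_+\le4$. Let $\varrho$ be the symbol of $P_0$, which is even. On $\{\xi_1+\xi_2+\xi_3=0\}$ the symbol of $\Pi_0$ is
\[
|\xi_1|^2\big(\varrho(\xi_1)-\varrho(\xi_3)\big)-|\xi_2|^2\big(\varrho(\xi_2)-\varrho(\xi_3)\big).
\]
It is smooth and vanishes whenever one of the $\xi_i$ is zero. So we may factor out the lowest frequency and cut off the remaining smooth symbol to a fixed ball. That symbol has an integrable kernel, and \eqref{tri} follows from H\"older's and Bernstein's inequalities.

If $l_+\ge5$, then $|l_-|\le1$ and $P_0$ annihilates the two high factors. If the low factor is $f_1$ or $f_2$, the bound is immediate. If it is $f_3$, then $\Pi_0=\int\nabla P_0f_3\cdot(f_1\nabla f_2-f_2\nabla f_1)\,dx$. This proves \eqref{tri}.

If the block of $f$ has index $l_-$, put it in $L^\infty$ and the other two in $L^2$. Then \eqref{tri} is
\[
\lesssim2^{l_-}\big(\delta+2^{-\frac{2l_-}r}h\big)\,2^{-l_+}\alpha_{l_*}\alpha_{l_+}.
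\]
The sum over $l_-\le1$ converges because $r>2$. Also $2^{-l_+}\lesssim2^{-2(|l_*|+|l_+|)/p}$ because $p\ge4$.

Otherwise, put the block of $f$ in $L^p$, the lowest block in $L^{2p/(p-2)}$, and the remaining block, of index $l$, in $L^2$. Then \eqref{tri} is
\[
\lesssim(\delta+h)\,2^{\frac{2(l_--l)}p}\alpha_{l_-}\alpha_l\lesssim(\delta+h)\,2^{-\frac{2(|l_-|+|l|)}p}\alpha_{l_-}\alpha_l.
\]
The index of the block of $f$ is within $3$ of $l$. Summing over the indices proves the proposition.
\end{proof}

Let $E\triangleq\sup_{t\le T'}\sup_{k\in\Z}2^{k/p}\alpha_k(t)$, which is finite. Multiplying \eqref{enk} by $4^k$ and using Proposition \ref{Pflux}, we get
\[
\frac d{dt}\alpha_k^2+c4^k\alpha_k^2\lesssim4^k2^{-\frac{2k}p}\Big(\big(\delta+2^{-\frac{2k}r}h\big)E^2+\nm\Phi_{H^{1/2}}^2\Big).
\]
By H\"older's inequality and \eqref{H},
\begin{equation}\label{avg}
\int_0^t4^ke^{-c4^k(t-s)}\big(\delta+2^{-\frac{2k}r}h(s)\big)\,ds\lesssim\delta.
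\end{equation}
Moreover, $\alpha_k\le\min\{K2^k,2^{-k/p}E\}$ gives $\nm{\nabla b}_2\le KE^{p/(p+1)}$. Thus, by \eqref{apriori},
\[
\nm\Phi_{H^{1/2}}\lesssim\nm\Phi_{W^{1,4/3}}\lesssim\nm u_{H^1}\nm b_{H^1}\le K\big(1+E^{\frac p{p+1}}\big).
\]
Integrating in time, we arrive at
\[
E^2\le K+C\delta E^2+KE^{\frac{2p}{p+1}}.
\]
Hence $E\le K$ for small $\delta$, and so $\nm{\Delta_kb}_\infty\le K2^{-k/p}$ on $[0,T)$. Therefore $b_h\in\cC(\infty,2p,0)$, and Theorem \ref{T1} applies. \qed

\subsection{Proof of Theorem \ref{T3}}
By Bernstein's inequality we may assume $p\in[5,\infty]$. In view of Theorems \ref{T1}-\ref{T2}, it suffices to prove the following for each $i$: if $\omega_i$ satisfies \eqref{H}, then $b_i\in\cC(p,r,C(1+\nu)\delta)$.

By \eqref{z},
\[
(\partial_t-\Delta)z_i=(\nu-1)\Delta\omega_i+z\cdot\nabla u_i-\nabla\cdot(uz_i).
\]
We apply Duhamel's formula, the bound $\nm{e^{t\Delta}\Delta_ky}_p\lesssim e^{-c4^kt}\nm{\Delta_ky}_p$, and Bernstein's inequality. For $k\geq0$ this gives
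\[
\sup_{t<T}2^{\frac{2k}p}\nm{\Delta_kz_i(t)}_p\lesssim I_1+I_2+I_3+I_4,
\]
where the four terms come from the initial value and the three source terms, in order.

First, $I_1\lesssim2^k\nm{\Delta_kz(0)}_2\to0$ as $k\to\infty$. Second, $I_2\lesssim|\nu-1|\delta$ by \eqref{avg}. Third, $I_3\lesssim\nm{\Delta_k(z\cdot\nabla u_i)}_{L^2_TL^2}\to0$, since $z,\nabla u\in L^4_TL^4$ by \eqref{apriori}.

We estimate $I_4$ twice. Since $uz_i\in L^\infty_TL^{4/3}$, we have $I_4\le K2^{k/2}$, and hence $\nm{\Delta_kz_i}_\infty\le K2^{k/2}$. Together with $z\in L^2_TH^1$, this gives
\[
\nm{\Delta_kz_i}_{L^5_TL^5}^5\le K2^{\frac{3k}2}2^{-2k}\qquad(k\ge0).
\]
Thus $z_i\in L^5_TL^5$. As $u\in L^\infty_TL^{45}$, it follows that $uz_i\in L^{9/2}_TL^{9/2}$, and therefore
\[
I_4\lesssim2^{-\frac k9}\nm{uz_i}_{L^{9/2}_TL^{9/2}}\to0.
\]
Consequently $b_i=z_i-\omega_i$ satisfies \eqref{class} for all large $k$, with $C(1+\nu)\delta$ in place of $\delta$. The remaining values of $k$ are absorbed into $h$. \qed

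\subsection{Proof of Corollary \ref{Cor}}
Let $\Omega(\rho)$ be the left side of \eqref{jump}. The kernel of $\Delta_k$ has mean zero, and $\Omega(\lambda\rho)\le(1+\lambda)\Omega(\rho)$. Hence $\nm{\Delta_kb_3(t)}_\infty\lesssim\Omega(2^{-k})$. Likewise, as $k\to\infty$ and uniformly in $t$,
\[
\nm{\Delta_kb_3}_\infty\lesssim\nm{b_3-\psi}_{BMO}+o(1),\qquad2^k\nm{\Delta_kb_i}_2\lesssim\nm{\nabla b_i-\nabla\psi}_2+o(1).
\]
If one of the asserted inequalities fails with $c$ small, then the hypothesis of Theorem \ref{T1} with $r=3$, or of Theorem \ref{T2} with $(p,r)=(2,3)$, holds for large $k$ and $t$ near $T$. The other values of $k$ and $t$ are absorbed into $h$. So $T$ is regular. \qed

\section{Appendix: Proof of Proposition \ref{Pplane}}
We use the inequality of Ne\v cas \cite{N66} (see also \cite{LN21}): on a bounded Lipschitz domain and for $1<q<\infty$,
\[
\nm y_{L^q}\le C\big(\nm y_{W^{-1,q}}+\nm{\nabla y}_{W^{-1,q}}\big),
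\]
where $W^{-1,q}$ is the dual of $W_0^{1,q/(q-1)}$. The function $y\triangleq\partial_s\theta$ satisfies
\[
\partial_ty=\partial_s(\partial_t\theta),\qquad\partial_sy=-\partial_t\gamma-\partial_se+f_1+f_2.
\]
On the unit square $L^2\subset W^{-1,q}$. Hence, with $H\triangleq|\theta|+|\partial_t\theta|+|e|+|\gamma|+|f_1|$,
\[
\nm w_{L^q(U)}\lesssim\nm H_{L^q(U)}+\nm{f_2}_{L^2(U)}.
\]
Rescaling to a dyadic square $R\subset U$ of side $\rho$, we obtain
\begin{equation}\label{square}
\int_R|w|^q\lesssim\int_RH^q+\rho^{-q}\int_R|\theta|^q+|R|(\rho m_R)^q,\qquad m_R\triangleq\Big(\frac1{|R|}\int_R|f_2|^2\Big)^{\frac12}.
\end{equation}

We now make a Calder\'on-Zygmund decomposition. Starting from $U$, split a square into four whenever $\rho^2m_R>\sigma$. Since $f_2$ is bounded, the process ends with a finite partition of $U$. Let $M$ be the square root of the dyadic maximal function of $|f_2|^2$.

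On a square $R$ of the partition,
\[
(\rho m_R)^2\le\sigma m_R\le\sigma\inf_RM.
\]
If $R=U$, the middle term of \eqref{square} is bounded by the first. Otherwise the parent $R'$ of $R$ was split, so $4\rho^2m_{R'}>\sigma$. Hence, on $R$,
\[
\rho^{-2}|\theta|^2\le\rho^{-2}\sigma^2\le4\sigma m_{R'}\le4\sigma\inf_RM.
\]
Summing \eqref{square} over the partition gives
\[
\int_U|w|^q\lesssim\int_UH^q+\sigma^{\frac q2}\int_UM^{\frac q2}.
\]
Since $q/4>1$, the maximal theorem gives $\int_UM^{q/2}\lesssim\int_U|f_2|^{q/2}$. This completes the proof. \qed

\end{document}
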